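\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\def\a{\bar{a}}\def\b{\bar{b}}
\def\x{\bar{x}}\def\y{\bar{y}}\def\z{\bar{z}}
\def\g{\bar{g}}\def\h{\bar{h}}\def\w{\bar{w}}
\def\Nn{\mathbb N}\def\Zz{\mathbb Z}\def\Ff{\mathbb F}
\def\Pp{\mathbb P}\def\Ee{\mathbb E}
\def\dd{\mathbf d}\def\cN{\mathcal N}
\def\eps{\varepsilon}
\def\dn{{\downarrow}}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\begin{center}
{\Large\sc Poulsen theories and their extremal models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let $T$ be a complete theory in the affine fragment of continuous logic, in a countable language, whose type spaces are Choquet simplices.
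We prove that either the extremal models of $T$ form an elementary class in full continuous logic, or the ergodic actions of every countable amenable group can be coded in them by a Borel construction which preserves and reflects isomorphism and embeddability.
In the second case $T$ has $2^\kappa$ extremal models in every infinite density character $\kappa$, and isomorphism of the separable ones is complete analytic and not classifiable by countable structures.
In particular, if $T$ has only one extremal model, that model is compact. This answers a question of Ben Yaacov, Ibarluc\'{\i}a and Tsankov.
\end{abstract}
\vspace{5mm}

\section{Introduction}
Affine logic is the fragment of continuous logic whose connectives are the affine functions.
Its type spaces are compact and convex, and a model is called \emph{extremal} when all the types it realizes are extreme points.
Bagheri \cite{B} proved that every complete theory has an extremal model. He also proved that the extremal models form an elementary class of full continuous logic exactly when the sets of extreme types are closed.
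In that case they can be studied by ordinary continuous model theory.
The purpose of this paper is to find out what happens in the other case.

The natural setting for this problem was isolated by Ben Yaacov, Ibarluc\'{\i}a and Tsankov \cite{BIT}.
They call a theory \emph{simplicial} if its type spaces are Choquet simplices, and show that every model of such a theory is, in a unique way, a direct integral of extremal models.
So classifying the models of a simplicial theory comes down to classifying the extremal ones.
They also prove that a complete simplicial theory is either \emph{Bauer} (the extreme types are closed) or \emph{Poulsen} (they are dense). This dichotomy has recently been extended by Ibarluc\'{\i}a \cite{I}.
The extremal models of a Poulsen theory are not closed under ultraproducts, and little is known about them in general.
It is left open in \cite{BIT} whether a Poulsen theory can have just one extremal model.

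We show that every Poulsen theory is as far from this as possible.
Let $T$ be a Poulsen theory in a countable language and $\Gamma$ any countable amenable group.
To each probability measure preserving $\Gamma$-system $Y$ we assign a model $M(Y)$ of $T$.
Our main result, Theorem \ref{main}, says that $M(Y)$ is extremal if and only if $Y$ is ergodic, that $M(Y)$ embeds elementarily in $M(Y')$ if and only if $Y$ is a factor of $Y'$, and that
$$M(Y)\simeq M(Y')\quad\Longleftrightarrow\quad Y\simeq Y'.$$
The assignment preserves density characters and is Borel on separable systems.

It follows that $T$ has $2^\kappa$ extremal models of density character $\kappa$ for every infinite $\kappa$.
Moreover, the anti-classification theorems proved for ergodic transformations by Hjorth \cite{H}, Foreman and Weiss \cite{FW}, and Foreman, Rudolph and Weiss \cite{FRW} hold for the separable extremal models of every Poulsen theory.
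Thus the extremal models of a complete simplicial theory are either elementary or unclassifiable.
The lower bound on the complexity is optimal, since the ergodic transformations are themselves the extremal models of a Poulsen theory.
The assumption that $T$ is simplicial cannot be dropped: \cite{BIT} contains a non-simplicial theory with a unique extremal model which is not compact.

The proof uses the density of the extreme types to imitate convex combinations inside a single extremal model, as in Poulsen's construction of his simplex \cite{Po}.
This is iterated along a Markov chain whose steps move a point of $Y$, and $M(Y)$ is the limit.
The main difficulty is to recover $Y$, since we have no control over the automorphisms or the definable sets of the models of $T$.
We use only the distance between types, which in a simplex dominates a transportation distance.
Iterated transportation distances and couplings which do not coalesce are ideas from Vershik's theory of filtrations \cite{V}.
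Controlling the isomorphisms of a hierarchical construction through joinings is the strategy of \cite{FRW}.
No theorem from these two works is used in the proof of Theorem \ref{main}.

Section 2 fixes the setting, which is the one-sorted Lipschitz setting of \cite{B}.
Section 3 contains three lemmas on types in simplicial theories, and Section 4 constructs the Markov chain.
The models $M(Y)$ are built in Section 5, and $Y$ is recovered from $M(Y)$ in Section 6.
The applications are collected in Section 7.

\section{Affine continuous logic}
The language is countable and one-sorted, and each symbol carries a Lipschitz constant.
Structures are complete metric spaces of diameter at most $1$.
Formulas are generated from atomic formulas and real constants by addition, scalar multiplication, $\sup$ and $\inf$.
The words theory, type and elementary refer to these formulas. The prefix CL marks the corresponding notions of full continuous logic \cite{BBHU}.
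Throughout, $T$ is a complete theory. It is \emph{trivial} if its only model is a singleton. Otherwise all its models have at least two points.

A type is a positive linear functional $p$ on formulas modulo $T$ with $p(1)=1$.
Every type, in any number of variables, is realized in some model of $T$.
The $r$-types form a compact metrizable convex set $S_r(T)$, whose set of extreme points is $E_r(T)$.
Formulas are uniformly dense among the continuous affine functions on $S_r(T)$.
The Tarski--Vaught test takes the usual form: if $A\subseteq N$ and
$\sup_{b\in A}\phi^N(\a,b)=\sup_{b\in N}\phi^N(\a,b)$ for all formulas $\phi$ and all $\a\in A$, then the closure of $A$ is an elementary submodel of $N$.

For $r$-tuples put $d(\a,\b)=\sum_i d(a_i,b_i)$, and for $p,q\in S_r(T)$ put
$$\dd(p,q)=\min\{s(d(\x,\y)):\ s\in S_{2r}(T),\ s|_{\x}=p,\ s|_{\y}=q\}.$$
This is a metric bounded by $r$. It is lower semicontinuous in the logic topology, by compactness of $S_{2r}(T)$, and it does not increase when we pass to subtuples.

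\begin{fact}[{\cite[3.5, 3.2, 4.3, 5.1]{B}}]\label{basic}
\emph{(i)} The restriction of an extreme type to a subtuple is extreme.

\emph{(ii)} If $M\vDash T$, every extreme type is a limit of types realized in $M$.

\emph{(iii)} $T$ has an extremal model.

\emph{(iv)} The extremal models of $T$ are the models of a CL-theory if and only if every $E_r(T)$ is closed. This CL-theory is then complete.
\end{fact}

The theory $T$ is \emph{simplicial} if every $p\in S_r(T)$ is the barycenter of a unique probability measure concentrated on $E_r(T)$. We denote this measure by $\hat p$.
A \emph{Poulsen theory} is a non-trivial complete simplicial theory such that $E_r(T)$ is dense in $S_r(T)$ for every $r$.

\begin{fact}[{\cite[Th.~20.8]{BIT}}]\label{dichotomy}
If $T$ is complete and simplicial, then either every $E_r(T)$ is closed or $T$ is a Poulsen theory.
\end{fact}

Let $\Gamma$ be a countable group. A \emph{$\Gamma$-system} is a probability algebra, not necessarily separable, with an action of $\Gamma$ by measure preserving automorphisms.
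We identify it with its Stone space $Y$.
So $Y$ is compact and zero-dimensional, $\Gamma$ acts by homeomorphisms preserving a Radon probability measure $\mu$, and every Borel set agrees almost everywhere with a clopen set.
The density character of $Y$ is that of the algebra with the metric $\mu(A\triangle B)$.
We say that $Y$ is a \emph{factor} of $Y'$ if the algebra of $Y$ has an equivariant measure preserving embedding in that of $Y'$.
A \emph{coupling} of two probability measures is a Radon measure on the product having them as marginals.
A \emph{joining} of $Y$ and $Y'$ is a $\Gamma$-invariant coupling of $\mu$ and $\mu'$.

A separable model of $T$ is coded by the type of a dense sequence.
A separable system is coded by a dense sequence in its algebra, through the measures of the Boolean combinations of translates of its terms.
For atomless systems one can pass in a Borel way between these codes and the usual Polish space of actions on $[0,1]$.
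Statements about Borel maps and Borel reducibility refer to these codes.

\section{Types in simplicial theories}
In this section $T$ is simplicial and $M$ is an extremal model of $T$. For $\a,\b\in M^r$ put
$$\rho(\a,\b)=\dd(tp(\a),tp(\b)).$$
This is a pseudometric, and $\rho\le d\le r$.
For finitely supported probability measures $\alpha,\beta$ on $M^r$, let $tp(\alpha)=\sum_{\a}\alpha(\a)\,tp(\a)$, and let $W(\alpha,\beta)$ be the minimum of $\int\rho\,d\pi$ over all couplings $\pi$ of $\alpha$ and $\beta$.
We shall use several times that a coupling of the images of two measures under maps with finite range lifts to a coupling of the measures themselves: choose the two preimages conditionally independently.

\begin{lemma}\label{transport}
\emph{(i)} $W(\alpha,\beta)\le\dd(tp(\alpha),tp(\beta))$.

\emph{(ii)} $E_r(T)$ is closed for the metric $\dd$.
\end{lemma}
\begin{proof}
Given $p,q\in S_r(T)$, take $s\in S_{2r}(T)$ attaining $\dd(p,q)$.
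Let $\pi$ be the image of $\hat s$ under $t\mapsto(t|_{\x},t|_{\y})$.
The marginals of $\pi$ have barycenters $p$ and $q$, and by Fact \ref{basic}(i) they are concentrated on $E_r(T)$.
So $\pi$ is a coupling of $\hat p$ and $\hat q$, and
$$\int\dd\,d\pi\le\int t(d(\x,\y))\,d\hat s(t)=\dd(p,q).$$
If $p=tp(\alpha)$ then $\hat p$ is the image of $\alpha$ under $tp$, because $M$ is extremal. This gives (i).

If $q$ is extreme then $\pi=\hat p\times\delta_q$, whence $\int\dd(t,p)\,d\hat p(t)\le2\dd(p,q)$.
So if $p$ is in the metric closure of $E_r(T)$, then $\hat p=\delta_p$ and $p$ is extreme.
\end{proof}

\begin{lemma}\label{stable}
Let $F\subseteq M$ be finite, $r\ge1$ and $\eps>0$. There are a finite set $\Phi$ of formulas in $r$ variables and $\eta>0$ with the following property.
If $\alpha,\beta$ are probability measures on $F^r$, and $p,q\in S_r(T)$ satisfy
$$\Big|p(\phi)-\int\phi^M d\alpha\Big|\le\eta,\qquad\Big|q(\phi)-\int\phi^M d\beta\Big|\le\eta\qquad(\phi\in\Phi),$$
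then $W(\alpha,\beta)\le\dd(p,q)+\eps$.
\end{lemma}
\begin{proof}
Since $W$ is continuous and $\dd$ is lower semicontinuous, the quadruples $(\alpha,\beta,p,q)$ with $W(\alpha,\beta)\ge\dd(p,q)+\eps$ form a compact set.
As $(\Phi,\eta)$ varies, the displayed inequalities define a directed family of closed sets. Their intersection is given by $p=tp(\alpha)$ and $q=tp(\beta)$.
By Lemma \ref{transport}(i) the intersection misses the compact set. So some member of the family misses it.
\end{proof}

\begin{lemma}\label{majorant}
Let $F\subseteq M$ be finite, $\phi$ a formula in $r$ variables and $\eps>0$.
There is a formula $\psi$ such that $|\phi|\le\psi$ on $S_r(T)$ and $\psi^M\le|\phi^M|+\eps$ on $F^r$.
\end{lemma}
\begin{proof}
By the Choquet--Meyer theorem \cite[\S10]{Ph}, if $f$ is continuous and convex on a simplex, then $\int f\,d\hat p$ is the infimum of $\psi(p)$ over the continuous affine functions $\psi\ge f$.
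Apply this to $f=|\phi|$ and $p=tp(\alpha)$, where $\alpha$ is uniform on $F^r$.
We get a formula $\psi\ge|\phi|$ with $\int(\psi^M-|\phi^M|)\,d\alpha\le\eps/|F|^r$. The integrand is non-negative, so it is at most $\eps$ everywhere.
\end{proof}

\section{A rigid Markov chain}
Fix a countable amenable group $\Gamma$. This section contains no logic.

A \emph{diagram} consists of disjoint finite non-empty sets $V_0,V_1,\ldots$ of vertices, a probability measure $\tau_v$ on $V_n$ for each $v\in V_{n+1}$, and a label $\gamma_u\in\Gamma$ for each vertex $u$.
Let $X$ be a compact $\Gamma$-space. For $\omega=(v,x)\in V_{n+1}\times X$ and $u\in V_n$ put
$$\omega_u=(u,\gamma_ux)\in V_n\times X.$$
The \emph{downward chain} moves from $\omega$ to $\omega_u$ with probability $\tau_v(u)$.
If $\lambda$ is a finite positive Radon measure on $V_m\times X$ and $n\le m$, then $\lambda\dn n$ denotes its image at level $n$ under this chain.
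A sequence $(\lambda_n)$ of such measures is \emph{coherent} if $\lambda_{n+1}\dn n=\lambda_n$ for all $n$. Put
$$\theta_n=\max_{v\ne w\in V_{n+1}}\ \sum_{u\in V_n}\min\big(\tau_v(u),\tau_w(u)\big).$$
So if $v\neq w$, every coupling $(u,u')$ of $\tau_v$ and $\tau_w$ has $\Pp(u=u')\le\theta_n$.

\begin{proposition}\label{diagram}
There are a diagram, probability measures $\nu_n$ on $V_n$ and an infinite set $\cN$ of positive integers such that:

\emph{(D1)} $\sum_n\theta_n\le\frac14$.

\emph{(D2)} If $n+1\in\cN$, $v\ne w\in V_{n+1}$ and $\sigma:V_n\to V_n$ is any map, then $\Pp(\sigma(u)\ne u')\ge\frac14$ for every coupling $(u,u')$ of $\tau_v$ and $\tau_w$.

\emph{(D3)} For every compact $\Gamma$-space $X$, the coherent sequences are exactly the sequences $(\nu_n\times\lambda)_n$ with $\lambda$ a $\Gamma$-invariant measure on $X$.
\end{proposition}
\begin{proof}
We build the diagram in blocks. Block $b\ge0$ goes from level $n_b$ to level $n_{b+1}$, where $n_0=0$ and $|V_{n_b}|=4^{b+6}$.
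Suppose the diagram is built up to level $n=n_b$, with labels on the levels below $n$.
Let $K$ consist of the first $b$ elements of $\Gamma$, in a fixed enumeration, and of all products $\gamma_{u_j}\cdots\gamma_{u_{n-1}}$ with $j<n$ and $u_i\in V_i$.
By amenability there is a finite non-empty $G\subseteq\Gamma$ with $|sG\triangle G|\le2^{-b}|G|$ for all $s\in K$. Put $R=4^{b+7}$.

We first enlarge the levels. Let $q_0=2^{b+6}$, $q_{i+1}=q_i^2$, and let $P_i$ be the plane $\Ff_{q_i}^2$.
As $|P_{i+1}|=q_i^4$, we may also identify $P_{i+1}$ with the set of polynomials over $\Ff_{q_i}$ of degree at most $4$ with constant term zero.
Let $Q_0$ be a singleton and $Q_{i+1}=\Ff_{q_i}$.
Identify $V_n$ with $P_0\times Q_0$ and put $V_{n+i}=P_i\times Q_i$ for $i\le t$, where $t\ge2$ is so large that $|V_{n+t}|\ge2R\,4^{2R}|G|$.
For $i<t$ give the vertices of $V_{n+i}$ the trivial label, and for $v=(f,c)\in V_{n+i+1}$ let $\tau_v$ be uniform on
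$$\mathrm{graph}(f+c)\times Q_i\ \subseteq\ V_{n+i}.$$
Two distinct polynomials agree in at most four points, so $\theta_{n+i}\le4/q_i$.
For fixed $f$, the average of $\tau_{(f,c)}$ over $c$ is uniform on $V_{n+i}$.
Hence the chain started at any vertex of $V_{n+t}$ is uniformly distributed after two steps, and it stays uniform down to $V_n$.

Now let $n_{b+1}=n+t+1$ and $V_{n_{b+1}}=\{1,\ldots,R\}$.
Choose pairwise disjoint sets $A_v,B_v\subseteq V_{n+t}$, for $1\le v\le R$, with
$$|A_v|=4^{R+v}|G|,\qquad|B_v|=4^{R-v}|G|.$$
Label $V_{n+t}$ by elements of $G$ so that all labels occur equally often in each $A_v$ and in each $B_v$.
Let $\tau_v$ be the average of the uniform measures on $A_v$ and on $B_v$. Then $\theta_{n+t}=0$.
This completes the block. Put $\cN=\{n_b:b\ge1\}$.

Block $b$ contributes at most $\sum_i4/q_i\le8/q_0=2^{-b-3}$ to $\sum_n\theta_n$. This gives (D1).

For (D2), suppose first that $w>v$. The set $S=\sigma(A_v\cup B_v)$ has at most $|A_w|/2$ points. So $\sigma(u)\in S$ almost surely, while $\Pp(u'\notin S)\ge\frac14$.
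If $w<v$, take $S=\sigma(B_v)$. Then $\Pp(\sigma(u)\in S)\ge\frac12$, while $\Pp(u'\in S)\le|B_v|/(2|B_w|)\le\frac18$.

For (D3), let $\nu_j$ be the law at level $j$ of the chain started from the uniform measure on $V_{n_b}$, where $n_b\ge j$. By the construction this does not depend on $b$.
Clearly $(\nu_n\times\lambda)$ is coherent if $\lambda$ is invariant.
Conversely, let $(\lambda_n)$ be coherent, say of mass $1$.
In block $b$, the first step down applies a uniformly distributed element of $G$ to the $X$-coordinate. The remaining steps leave this coordinate fixed and end at a uniform vertex, whatever the first step was. Therefore
$$\lambda_{n_b}=\nu_{n_b}\times\lambda^b,\qquad\lambda^b=\frac1{|G|}\sum_{g\in G}g_*\lambda',$$
where $\lambda'$ is the $X$-marginal of $\lambda_{n_{b+1}}$.
So $\|s_*\lambda^b-\lambda^b\|\le2^{-b}$ for $s\in K$.
Since $K$ contains all products of labels below level $n_b$, we get $\|\lambda_j-\nu_j\times\lambda^b\|\le2^{-b}$ for all $j\le n_b$.
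Hence $\lambda^b$ converges in norm to a measure $\lambda$, and $\lambda_j=\nu_j\times\lambda$ for all $j$.
Every element of $\Gamma$ belongs to $K$ for large $b$, so $\lambda$ is invariant.
\end{proof}

We fix such a diagram from now on. For a $\Gamma$-system $(Y,\mu)$ put
$$\Omega_n=V_n\times Y,\qquad\mu_n=\nu_n\times\mu.$$
For a second system $(Y',\mu')$ we write $\Omega'_n$ and $\mu'_n$.
If $f$ is a function on $\Omega_n$ and $m\ge n$, let $\Ee_mf(\omega)$ be the expected value of $f$ at level $n$ for the chain started at $\omega\in\Omega_m$.

\begin{corollary}\label{limits}
\emph{(i)} Let $\lambda_m$ be measures of mass at most $1$ on $V_m\times X$, and let $\mathcal F$ be a non-principal ultrafilter on $\Nn$.
There is an invariant measure $\lambda$ on $X$ such that $\lim_{m,\mathcal F}\lambda_m\dn n=\nu_n\times\lambda$ for every $n$, in the weak$^*$ topology.

\emph{(ii)} If $Y$ is ergodic and $f$ is continuous on $\Omega_n$, then $\int|\Ee_mf-\int f\,d\mu_n|\,d\mu_m\to0$.
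\end{corollary}
\begin{proof}
The limits in (i) form a coherent sequence, so (D3) applies.

For (ii) assume $\int f\,d\mu_n=0$, and let $\lambda_m$ be the restriction of $\mu_m$ to $\{\Ee_mf>0\}$.
Then $\int|\Ee_mf|\,d\mu_m=2\int f\,d(\lambda_m\dn n)$.
For any $\mathcal F$, the measure $\lambda$ given by (i) is invariant and at most $\mu$, so it is a multiple of $\mu$.
Hence these integrals tend to $0$ along every $\mathcal F$.
\end{proof}

\section{Building extremal models}
From now on $T$ is a Poulsen theory. Fix an extremal model $M$ of $T$ and distinct $a_0,a_1\in M$. Put
$$\delta=d(a_0,a_1),\qquad\eps_n=2^{-n-3}\delta,\qquad\ell=|V_0|+1.$$
Let $\phi_0,\phi_1,\ldots$ enumerate the formulas with rational coefficients, each with a specified list of variables. They are uniformly dense among all formulas.

We choose finite sets $\{a_0,a_1\}=F_0\subseteq F_1\subseteq\cdots\subseteq M$, finite sets of formulas $\Phi_0\subseteq\Phi_1\subseteq\cdots$, positive numbers $\eta_n$ with $\eta_{n+1}\le\eta_n/2$, and maps
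$$\iota_v:F_n^{V_n}\to F_{n+1}\qquad(v\in V_{n+1})$$
so that the following conditions hold.
\begin{itemize}
\item[(a)] For $i\le n$, the set $\Phi_n$ contains $\phi_i$ and a formula $\psi_{i,n}$ as in Lemma \ref{majorant} for $F_n$, $\phi_i$, $\eps_n$.
\item[(b)] For each $r\le n+\ell+2$, the formulas of $\Phi_n$ in $r$ variables and the number $2\eta_n$ have the property of Lemma \ref{stable} for $F_n$, $r$, $\eps_n$.
\item[(c)] For $\phi\in\Phi_n$, $v\in V_{n+1}$ and $e_1,\ldots,e_r\in F_n^{V_n}$,
$$\Big|\phi^M(\iota_ve_1,\ldots,\iota_ve_r)-\sum_{u\in V_n}\tau_v(u)\,\phi^M(e_1(u),\ldots,e_r(u))\Big|\le\eta_n.$$
\item[(d)] For $\phi(\x,y)\in\Phi_n$ and every tuple $\a$ from the ranges of the maps $\iota_v$, $v\in V_{n+1}$, there is $c\in F_{n+1}$ with $\phi^M(\a,c)\ge\sup_y\phi^M(\a,y)-\eps_n$.
\end{itemize}
Given $F_n$, first choose $\Phi_n$ and $\eta_n$ to satisfy (a) and (b).
For $v\in V_{n+1}$, the convex combination $\sum_u\tau_v(u)\,tp\big((e(u))_{e\in F_n^{V_n}}\big)$ is a type in finitely many variables.
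Since $T$ is Poulsen, Fact \ref{basic}(ii) shows that it is a limit of types realized in $M$.
A sufficiently close realization $(\iota_ve)_e$ satisfies (c).
Finally, let $F_{n+1}$ consist of $F_n$, these realizations, and witnesses for (d).
None of these choices depends on a $\Gamma$-system.

Now let $Y$ be a $\Gamma$-system, and let $D_n=D_n(Y)$ be the set of continuous maps $\Omega_n\to F_n$.
The \emph{lift} of $g\in D_n$ is the map $g^+\in D_{n+1}$ given by
$$g^+(\omega)=\iota_v\big((g(\omega_u))_{u\in V_n}\big),\qquad\omega=(v,y)\in\Omega_{n+1}.$$
For $m\ge n$ let $g^m\in D_m$ be the iterated lift. Tuples are lifted coordinatewise.
For a tuple $\g$ from $D_n$, we regard $\phi^M(\g)$ as a function on $\Omega_n$. Iterating (c) gives
\begin{equation}\label{mart}
\big|\phi^M(\g^m)-\Ee_m\phi^M(\g)\big|\le2\eta_n\qquad(\phi\in\Phi_n,\ m\ge n).
\end{equation}
Since $(\mu_n)$ is coherent, $\lim_m\int\phi^M(\g^m)\,d\mu_m$ exists for every $\phi_i$, and hence for every formula $\phi$.
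These limits define a type of $T$ whose variables are indexed by $\bigcup_nD_n$.
Let $([g])_g$ realize it in some model of $T$, and let $M(Y)$ be the closure of the set of all $[g]$.
Then $[g^+]=[g]$, and
\begin{equation}\label{value}
\Big|\phi([\g])-\int\phi^M(\g)\,d\mu_n\Big|\le2\eta_n\qquad(\phi\in\Phi_n,\ \g\in D_n).
\end{equation}
In particular, for each $r$ and all large $n$,
\begin{equation}\label{metric}
\Big|d([\g],[\h])-\int d(\g,\h)\,d\mu_n\Big|\le2\eta_n\qquad(\g,\h\in D_n^r).
\end{equation}
For a clopen set $A\subseteq Y$, let $f_{A,k}\in D_k$ take the value $a_1$ on $V_k\times A$ and $a_0$ elsewhere.

\begin{proposition}\label{model}
$M(Y)$ is a model of $T$. If $Y$ is a factor of $Y'$, then $M(Y)$ embeds elementarily in $M(Y')$. If $Y\simeq Y'$, then $M(Y)\simeq M(Y')$.
If $Y$ is infinite, then $Y$ and $M(Y)$ have the same density character. On separable systems, $Y\mapsto M(Y)$ is Borel.
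\end{proposition}
\begin{proof}
Let $\phi(\x,y)$ have rational coefficients, let $\chi=\sup_y\phi$, and let $\g$ be a tuple from $D_n$.
Take $m\ge n$ with $\phi,\chi\in\Phi_m$.
By (d) there is $h\in D_{m+1}$ with $\phi^M(\g^{m+1},h)\ge\chi^M(\g^{m+1})-\eps_m$ everywhere.
By \eqref{value}, $\phi([\g],[h])\ge\chi([\g])-\eps_m-4\eta_{m+1}$.
So the Tarski--Vaught test applies, and $M(Y)\vDash T$.

An equivariant embedding of algebras induces maps $D_n(Y)\to D_n(Y')$ which commute with lifting and preserve the integrals above. They are onto if the embedding is. This gives the next two assertions.

Let $g,h\in D_n$, and let $t$ be the measure of the set of $y$ such that $g(v,y)\ne h(v,y)$ for some $v$.
For $g^+$ and $h^+$ the corresponding measure is at most $|V_n|\,t$. By \eqref{metric},
$$d([g],[h])\le|V_n|\cdots|V_{m-1}|\,t+2\eta_m$$
for all large $m$.
So the elements $[g]$ for which all the sets $\{y:g(v,y)=c\}$ lie in a given dense subalgebra are dense in $M(Y)$.
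On the other hand, $d([f_{A,k}],[f_{B,k}])\ge\delta\mu(A\triangle B)-2\eta_k$ for large $k$.
So every uniformly separated family in the algebra gives one of the same size in $M(Y)$. The assertion about density characters follows.

A code for $Y$ enumerates a countable dense invariant subalgebra, and hence a dense sequence in $M(Y)$.
The value of a formula on this sequence is a limit of linear combinations of numbers listed in the code. So it is a Borel function of the code.
\end{proof}

\begin{proposition}\label{extremal}
$M(Y)$ is extremal if and only if $Y$ is ergodic.
\end{proposition}
\begin{proof}
Let $Y$ be ergodic. By Lemma \ref{transport}(ii) it is enough to show that $p=tp([\g])$ is extreme for every tuple $\g$ from some $D_n$.
Let $\phi=\phi_i$ and $j\ge i,n$. By \eqref{mart}, Corollary \ref{limits}(ii) and \eqref{value},
$$\limsup_m\int|\phi^M(\g^m)|\,d\mu_m\le\Big|\int\phi^M(\g^j)\,d\mu_j\Big|+2\eta_j\le|p(\phi)|+4\eta_j.$$
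Letting $j\to\infty$ and using (a) and \eqref{value}, we obtain $\limsup_mp(\psi_{i,m})\le|p(\phi)|$.
Suppose $p=\frac12q+\frac12q'$. Since $\psi_{i,m}\ge|\phi|\ge0$, we have
$$|q(\phi)|\le q(\psi_{i,m})\le2p(\psi_{i,m}).$$
So $|q(\phi)|\le2|p(\phi)|$. By density this holds for every formula $\phi$. Applying it to $\phi-p(\phi)$ gives $q=p$.

Conversely, let $A$ be invariant with $0<\mu(A)<1$.
The type of $([f_{\emptyset,k}],[f_{A,k}])$ is a proper convex combination of the types of the corresponding pairs in $M(A)$ and $M(Y\setminus A)$.
For large $k$ the first pair is at distance at least $\delta-2\eta_k>0$, and the second is at distance $0$. So this type is not extreme.
\end{proof}

The next lemma is the only information about types that we need in order to recover $Y$.

\begin{lemma}\label{couple}
Let $r\le n+\ell+2$, $\g\in D_n(Y)^r$ and $\h\in D_n(Y')^r$.

\emph{(i)} There is a coupling $\Lambda$ of $\mu_n$ and $\mu'_n$ such that
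$$\int\rho(\g(\omega),\h(\omega'))\,d\Lambda\le\dd(tp([\g]),tp([\h]))+\eps_n.$$

\emph{(ii)} For $\omega=(v,y)\in\Omega_{n+1}$ and $\omega'=(v',y')\in\Omega'_{n+1}$ there is a coupling $(u,u')$ of $\tau_v$ and $\tau_{v'}$ such that
$$\Ee\,\rho(\g(\omega_u),\h(\omega'_{u'}))\le\rho(\g^+(\omega),\h^+(\omega'))+\eps_n.$$
It can be chosen locally constant in $(\omega,\omega')$.
\end{lemma}
\begin{proof}
For (i), apply (b) to the laws of $\g$ and $\h$, using \eqref{value}.
For (ii), apply (b) to the laws of $\g(\omega_u)$ and $\h(\omega'_{u'})$, using (c).
The choice in (ii) depends only on $v$, $v'$ and the finitely many values $\g(\omega_u)$, $\h(\omega'_{u'})$.
\end{proof}

The \emph{marker} is the tuple $\z\in D_0^\ell$ defined as follows. Its first coordinate is the constant $a_0$. For each $w\in V_0$ it has one further coordinate, equal to $a_1$ on $\{w\}\times Y$ and to $a_0$ elsewhere.
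The value $\z^n(v,y)$ depends neither on $y$ nor on $Y$, and we write it as $\z^n(v)$.
The type of $[\z]$ is the same in all the models $M(Y)$.
Since $d(x_1,x_2)$ is a $1$-Lipschitz formula,
\begin{equation}\label{pair}
\rho((a_0,a_0),(a_0,a_1))\ge\delta.
\end{equation}

\begin{lemma}\label{separated}
$\rho(\z^n(v),\z^n(w))\ge\delta/2$ for all $n$ and all distinct $v,w\in V_n$.
\end{lemma}
\begin{proof}
Let $c_n$ be the minimum of $\delta$ and of these distances at level $n$. By \eqref{pair}, $c_0=\delta$.
By Lemma \ref{couple}(ii), $c_{n+1}\ge(1-\theta_n)c_n-\eps_n\ge c_n-\theta_n\delta-\eps_n$.
Now use (D1) and $\sum_n\eps_n=\delta/4$.
\end{proof}

\section{Recovering the system}
An \emph{approximation} of a tuple $\x$ from $M(Y)$ is a sequence of tuples $\x_n$ from $D_n$ with $[\x_n]\to\x$.
Every tuple has one. By \eqref{metric}, the integrated distance between two approximations of the same tuple tends to $0$.
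As $\rho\le d$, the limit statements below do not depend on the choice of approximations.

The marker may have many realizations in $M(Y')$. We first show that all of them determine the same vertex.

\begin{lemma}\label{marker}
Let $\w$ be a tuple from $M(Y')$ with the same type as $[\z]$, and let $(\w_n)$ be an approximation of $\w$. Then
$$\lim_{n\in\cN}\int\rho(\w_n(v,y'),\z^n(v))\,d\mu'_n=0.$$
\end{lemma}
\begin{proof}
Let $n+1\in\cN$. We may use $\w_n^+$ in place of $\w_{n+1}$. For $\omega\in\Omega'_{n+1}$ put
$$e(\omega)=\min_{v'\in V_{n+1}}\rho(\w_n^+(\omega),\z^{n+1}(v')).$$
By Lemma \ref{couple}(i), $\int e\,d\mu'_{n+1}\le d([\w_n],\w)+\eps_{n+1}$, which tends to $0$.

Suppose that at $\omega=(v,y')$ the minimum is attained at some $v'\ne v$.
For $u\in V_n$ let $\sigma(u)\in V_n$ minimize $\rho(\w_n(\omega_u),\z^n(\cdot))$.
By Lemma \ref{couple}(ii) there is a coupling $(u,u')$ of $\tau_v$ and $\tau_{v'}$ with
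$$\Ee\,\rho(\w_n(\omega_u),\z^n(u'))\le e(\omega)+\eps_n.$$
When $\sigma(u)\ne u'$, the distance inside the expectation is at least $\delta/4$, by Lemma \ref{separated}.
By (D2) it follows that $e(\omega)+\eps_n\ge\delta/16$.

Since $\rho\le\ell$, we conclude that for every $\omega=(v,y')$,
$$\rho(\w_n^+(\omega),\z^{n+1}(v))\le e(\omega)+\frac{16\ell}{\delta}\,(e(\omega)+\eps_n).$$
Integrating this inequality proves the lemma.
\end{proof}

Next we show that, in the presence of the marker, an efficient coupling must follow the same path on both sides.
If $\Lambda$ is a coupling of $\mu_m$ and $\mu'_m$, let $\Lambda^\circ$ be its image under $(v,y,v',y')\mapsto(v,y,y')$.
This is a measure on $V_m\times X$, where $X=Y\times Y'$ carries the diagonal action. Put $C_r=1+4r/\delta$.

\begin{lemma}\label{path}
Let $n\le m$ and $\ell\le r\le n+\ell+2$. Let $\g\in D_n(Y)^r$ begin with $\z^n$, let $\h\in D_n(Y')^r$ begin with the $\ell$-tuple $\w$, and put
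$\xi=\int\rho(\w(v,y'),\z^n(v))\,d\mu'_n$.
Then, for every coupling $\Lambda$ of $\mu_m$ and $\mu'_m$,
$$\int\rho(\g(v,y),\h(v,y'))\,d(\Lambda^\circ\dn n)\le C_r\Big(\int\rho(\g^m,\h^m)\,d\Lambda+2\eps_n+\xi\Big).$$
\end{lemma}
\begin{proof}
Let $e=\int\rho(\g^m,\h^m)\,d\Lambda+2\eps_n$.
Start with a pair of law $\Lambda$ and move it down from level $m$ to level $n$, using at each step the coupling of Lemma \ref{couple}(ii) for $\g^j$ and $\h^j$.
Write $(v_j,y_j)$ and $(v'_j,y'_j)$ for the two points at level $j$.
Each of them performs the downward chain, so their laws are $\mu_j$ and $\mu'_j$. Summing the errors gives
$$\Ee\,\rho(\g(v_n,y_n),\h(v'_n,y'_n))\le e.$$
Restricting to the first $\ell$ coordinates and using the triangle inequality, we get $\Ee\,\rho(\z^n(v_n),\z^n(v'_n))\le e+\xi$.
By Lemma \ref{separated}, $\Pp(v_n\ne v'_n)\le2(e+\xi)/\delta$.

Let $B$ be the event that $v_j\ne v'_j$ for some $n\le j\le m$.
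If $B$ occurs and $v_n=v'_n$, the two paths merge at some step. So by (D1),
$$\Pp(B\text{ and }v_n=v'_n)\le\sum_{n\le j<m}\theta_j\,\Pp(v_{j+1}\ne v'_{j+1})\le\tfrac14\Pp(B).$$
Hence $\Pp(B)\le\frac43\Pp(v_n\ne v'_n)\le4(e+\xi)/\delta$.

Put $y''=\gamma_{v_n}\cdots\gamma_{v_{m-1}}y'_m$.
At each step the conditional law of $v_j$, given everything that happened above level $j$, is $\tau_{v_{j+1}}$. So $(v_n,y_n,y'')$ has law $\Lambda^\circ\dn n$.
Outside $B$ we have $(v_n,y'')=(v'_n,y'_n)$.
Therefore the integral in the statement is at most $e+r\,\Pp(B)$.
\end{proof}

\begin{proposition}\label{joining}
Let $\Psi:M(Y)\to M(Y')$ be an elementary embedding. There is a joining $\lambda$ of $Y$ and $Y'$ such that, for every finite tuple $\x$ from $M(Y)$ and all approximations $(\x_n)$ of $\x$ and $(\x'_n)$ of $\Psi(\x)$,
$$\lim_{n\in\cN}\int\rho(\x_n(v,y),\x'_n(v,y'))\,d(\nu_n\times\lambda)=0.$$
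\end{proposition}
\begin{proof}
For each element $x\in M(Y)$ fix approximations $(x_n)$ of $x$ and $(x'_n)$ of $\Psi(x)$.
Fix also an approximation $(\w_n)$ of $\Psi([\z])$, and put $\xi_n=\int\rho(\w_n,\z^n)\,d\mu'_n$.
By Lemma \ref{marker}, $\xi_n\to0$ along $\cN$.
For a finite tuple $\x$ put $r=\ell+|\x|$ and
$$\g_n=(\z^n,\x_n),\qquad\h_n=(\w_n,\x'_n),$$
$$t_n(\x)=d\big([\g_n],([\z],\x)\big)+d\big([\h_n],\Psi([\z],\x)\big).$$
Then $t_n(\x)\to0$. Let $J(\x)$ be the set of joinings $\lambda$ such that, for all $n\ge|\x|$,
\begin{equation}\label{closed}
\int\rho(\g_n(v,y),\h_n(v,y'))\,d(\nu_n\times\lambda)\le C_r\big(t_n(\x)+2\eps_n+\xi_n\big).
\end{equation}
The integrands are continuous, so $J(\x)$ is weak$^*$ compact.
A joining which lies in every $J(\x)$ is as required. It therefore suffices to show that any finitely many of these sets meet.

Let $\x^*$ be the concatenation of the finitely many tuples concerned, and let $\g^*_m$, $\h^*_m$ be the corresponding tuples at level $m$.
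Since $\Psi$ preserves types, Lemma \ref{couple}(i) gives, for large $m$, a coupling $\Lambda_m$ of $\mu_m$ and $\mu'_m$ with
\begin{equation}\label{good}
\int\rho(\g^*_m,\h^*_m)\,d\Lambda_m\le t_m(\x^*)+\eps_m\longrightarrow0.
\end{equation}
Take a non-principal ultrafilter $\mathcal F$ containing $\cN$. By Corollary \ref{limits}(i) there is an invariant measure $\lambda$ on $Y\times Y'$ with $\lim_{m,\mathcal F}\Lambda_m^\circ\dn n=\nu_n\times\lambda$ for all $n$.

We check the marginals of $\lambda$. The marginal of $\Lambda_m^\circ$ on $V_m\times Y$ is $\mu_m$.
By \eqref{good} and Lemma \ref{separated},
$$\Lambda_m(v\ne v')\le\frac2\delta\big(t_m(\x^*)+\eps_m+\xi_m\big),$$
which tends to $0$ along $\cN$.
So the norm distance between $\mu'_m$ and the marginal of $\Lambda_m^\circ$ on $V_m\times Y'$ tends to $0$ along $\cN$. Hence $\lambda$ is a joining.

Let $\x$ be one of the given tuples and fix $n\ge|\x|$. For large $m$, the integral $\int\rho(\g_n^m,\h_n^m)\,d\Lambda_m$ is at most
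$$\int d(\g_n^m,\g_m)\,d\mu_m+\int\rho(\g_m,\h_m)\,d\Lambda_m+\int d(\h_m,\h_n^m)\,d\mu'_m.$$
By \eqref{metric} and \eqref{good}, this sum tends to $t_n(\x)$ as $m\to\infty$.
Now apply Lemma \ref{path} to $\g_n$, $\h_n$, $\Lambda_m$ and take the limit along $\mathcal F$. The result is \eqref{closed}.
\end{proof}

For a clopen set $A\subseteq Y$ put $\g_{A,k}=(\z^k,f_{\emptyset,k},f_{A,k})\in D_k(Y)^{\ell+2}$.

\begin{lemma}\label{graph}
Let $\lambda$ be a joining of $Y$ and $Y'$, and let $A\subseteq Y$ be clopen.
Suppose that for every $k$ there are tuples $\h_n\in D_n(Y')^{\ell+2}$ with
$$\lim_{n\in\cN}\int\rho(\g_{A,k}^{\,n}(v,y),\h_n(v,y'))\,d(\nu_n\times\lambda)=0.$$
Then there is a clopen $A'\subseteq Y'$ such that $A\times Y'=Y\times A'$ modulo $\lambda$.
\end{lemma}
\begin{proof}
For clopen $B\subseteq Y$ let $P_B$ be the density of the measure $C\mapsto\lambda(B\times C)$ with respect to $\mu'$.
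The formula $B_1\times B_2\times C\mapsto\int_CP_{B_1}P_{B_2}\,d\mu'$ defines an invariant Radon measure on $Y\times Y\times Y'$, both of whose marginals on $Y\times Y'$ are $\lambda$.
Let $\tilde\lambda$ be its marginal on $Y\times Y$. This is a joining of $Y$ with itself.

Fix $k$ and write $\g=\g_{A,k}$. By the hypothesis and the triangle inequality,
$$\lim_{n\in\cN}\int\rho(\g^n(v,y_1),\g^n(v,y_2))\,d(\nu_n\times\tilde\lambda)=0.$$
Apply Lemma \ref{path} to the levels $k\le n$, with $Y'=Y$ and $\h=\g$, and with $\Lambda$ the image of $\nu_n\times\tilde\lambda$ under $(v,y_1,y_2)\mapsto(v,y_1,v,y_2)$.
Here $\xi=0$ and $\Lambda^\circ\dn k=\nu_k\times\tilde\lambda$. Letting $n\to\infty$ in $\cN$, we get
$$\int\rho(\g(v,y_1),\g(v,y_2))\,d(\nu_k\times\tilde\lambda)\le2C_{\ell+2}\,\eps_k.$$
By \eqref{pair}, the integrand is at least $\delta$ when $y_1\in A$ and $y_2\notin A$.
As $k$ is arbitrary,
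$$\int P_A(1-P_A)\,d\mu'=\tilde\lambda(A\times(Y\setminus A))=0.$$
So $P_A$ agrees almost everywhere with the indicator function of a clopen set $A'$, and this set is as required.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a Poulsen theory in a countable language and $\Gamma$ a countable amenable group.
There is an assignment $Y\mapsto M(Y)$ of models of $T$ to $\Gamma$-systems such that:

\emph{(i)} $M(Y)$ is extremal if and only if $Y$ is ergodic.

\emph{(ii)} $M(Y)$ embeds elementarily in $M(Y')$ if and only if $Y$ is a factor of $Y'$.

\emph{(iii)} $M(Y)\simeq M(Y')$ if and only if $Y\simeq Y'$.

\emph{(iv)} If $Y$ is infinite, $M(Y)$ has the same density character as $Y$. On separable systems the assignment is Borel.
\end{theorem}
\begin{proof}
By Propositions \ref{model} and \ref{extremal}, only the forward implications in (ii) and (iii) remain.
Let $\Psi:M(Y)\to M(Y')$ be an elementary embedding, and let $\lambda$ be given by Proposition \ref{joining}.
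Applying that proposition to the tuples $[\g_{A,k}]$, we see that Lemma \ref{graph} applies to every clopen $A\subseteq Y$.
Since $\lambda$ is a joining, $A\mapsto A'$ is a well-defined equivariant measure preserving embedding of Boolean algebras. This proves (ii).

Suppose that $\Psi$ is onto and let $B\subseteq Y'$ be clopen.
Form the tuples $\g_{B,k}\in D_k(Y')^{\ell+2}$, and apply Proposition \ref{joining}, with the same $\lambda$, to the tuples $\Psi^{-1}([\g_{B,k}])$.
Then Lemma \ref{graph} applies to $B$ with the roles of $Y$ and $Y'$ exchanged.
So $B=A'$ for some $A$, and the embedding is an isomorphism.
\end{proof}

\section{Counting and classifying extremal models}
We now use the freedom in the choice of $\Gamma$.
For $i<j$ in $\Nn$, let $t_{ij}$ be the automorphism of $\Zz^{(\Nn)}=\bigoplus_\Nn\Zz$ which adds the $i$-th coordinate to the $j$-th.
Let $\Gamma_*$ be the group they generate. Groups of this kind go back to McLain \cite{McL}.
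It is an increasing union of groups of unitriangular matrices, so it is amenable.

For an infinite discrete abelian group $A$, the group $\Gamma_*$ acts on $A^{(\Nn)}$ in the same way. Hence it acts on the compact dual of $A^{(\Nn)}$, preserving Haar measure.
Call this system $Y_A$. Its density character is $|A|$.
For countable $A$ it depends on $A$ in a Borel way, since the joint distribution of finitely many characters is determined by the relations among them.

\begin{lemma}\label{abelian}
$Y_A$ is ergodic. It is a factor of $Y_B$ if and only if $A$ embeds in $B$, and $Y_A\simeq Y_B$ if and only if $A\simeq B$.
\end{lemma}
\begin{proof}
We have $L^2(Y_A)=\ell^2(A^{(\Nn)})$, and $\Gamma_*$ permutes the basis of characters.
Let $\chi_{a,k}$ be the character corresponding to the sequence with $a$ at place $k$ and zeros elsewhere. Let $H_k$ be the closed span of $\{\chi_{a,k}:a\in A\}$.
The subgroup $\Gamma_k=\langle t_{ij}:i\ne k\rangle$ fixes every $\chi_{a,k}$.
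A sequence with a non-zero entry at some place $i\ne k$ has an infinite $\Gamma_k$-orbit, as one sees by applying $t_{ij}$ for large $j$.
So $H_k$ is exactly the space of $\Gamma_k$-invariant functions. In particular, $\Gamma_*$-invariant functions lie in $H_0\cap H_1$ and are constant.

An embedding or isomorphism of groups clearly induces one of systems.
Conversely, an embedding of the algebra of $Y_A$ in that of $Y_B$ induces an equivariant isometry $U$ of the $L^2$ spaces which is multiplicative on bounded functions.
It maps each $H_k$ into the corresponding space for $B$. Fix $a\in A$ and write
$$U\chi_{a,0}=\sum_{b\in B}c_b\chi_{b,0},\qquad U\chi_{a,1}=\sum_{b\in B}c'_b\chi_{b,1}.$$
Applying $U$ to the identity $t_{01}\chi_{a,0}=\chi_{a,0}\chi_{a,1}$ gives
$$\sum_bc_b\,\chi_{b,0}\chi_{b,1}=\sum_{b,b'}c_bc'_{b'}\,\chi_{b,0}\chi_{b',1}.$$
Choose $b$ with $c_b\ne0$. Comparing coefficients, $c'_b=1$ and $c'_{b'}=0$ for $b'\ne b$.
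Thus $U\chi_{a,1}=\chi_{f(a),1}$ for a map $f:A\to B$, which is an injective homomorphism.
If $U$ is onto, it maps $H_1$ onto the corresponding space for $B$, so $f$ is onto.
\end{proof}

\begin{theorem}\label{wild}
Let $T$ be a Poulsen theory in a countable language.

\emph{(i)} For every infinite cardinal $\kappa$, there are exactly $2^\kappa$ non-isomorphic extremal models of $T$ of density character $\kappa$.

\emph{(ii)} Conjugacy of ergodic actions of any countable amenable group, and isomorphism of any Borel class of countable structures, are Borel reducible to isomorphism of separable extremal models of $T$.
The latter relation is complete analytic, hence not Borel, and it is not classifiable by countable structures.

\emph{(iii)} Every analytic quasi-order is Borel reducible to elementary embeddability between separable extremal models of $T$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{abelian}, $A\mapsto M(Y_A)$ sends infinite abelian groups to extremal models of density character $|A|$.
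It preserves and reflects isomorphism and embeddability, and it is Borel on countable groups.

(i) There are $2^\kappa$ non-isomorphic abelian groups of cardinality $\kappa$. For $\kappa=\aleph_0$ take subgroups of $\mathbb Q$, and for uncountable $\kappa$ see \cite{Sh}.
There cannot be more than $2^\kappa$ models, since a model is determined by the type of a dense subset.

(ii) The first reduction is Theorem \ref{main}.
Isomorphism of any Borel class of countable structures is Borel reducible to isomorphism of countable abelian groups \cite{PS}, and the latter is a complete analytic set \cite{FS}.
Isomorphism of separable models is analytic, since an isomorphism is determined by its values on a dense sequence.
Finally, conjugacy of ergodic transformations is not classifiable by countable structures \cite{H,FW}.

(iii) Every analytic quasi-order is Borel reducible to embeddability between countable abelian groups \cite{CT}.
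\end{proof}

\begin{corollary}\label{either}
Let $T$ be a complete simplicial theory in a countable language. Assume one of the following:

\emph{(i)} for some infinite $\kappa$, there are fewer than $2^\kappa$ extremal models of density character $\kappa$;

\emph{(ii)} isomorphism of separable extremal models is Borel, or is classifiable by countable structures.

\noindent Then every $E_r(T)$ is closed, and the extremal models of $T$ are the models of a complete CL-theory.
\end{corollary}
\begin{proof}
By Theorem \ref{wild}, $T$ is not Poulsen. Apply Facts \ref{dichotomy} and \ref{basic}(iv).
\end{proof}

So the function counting the extremal models of $T$ in each infinite density character is either $\kappa\mapsto2^\kappa$ or the spectrum of a complete CL-theory.
In particular, Vaught's conjecture for the extremal models of Poulsen theories is true, and for complete simplicial theories it reduces to Vaught's conjecture for continuous logic.
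The next corollary answers the question from \cite{BIT} recalled in the introduction.

\begin{corollary}
If a complete simplicial theory in a countable language has a unique extremal model, then this model is compact.
\end{corollary}
\begin{proof}
By Corollary \ref{either}, it is the only model of a CL-theory. A non-compact structure has arbitrarily large CL-elementary extensions.
\end{proof}

The main examples of Poulsen theories come from ergodic theory.
Let $\Delta$ be a countable group and let $X$ be an ergodic $\Delta$-system which is not strongly ergodic, that is, which has non-trivial asymptotically invariant sets.
It is proved in \cite{BIT} (see \S20 and \S28 there) that the affine theory of $X$ is Poulsen, that its extremal models are its ergodic models, and that all its models are CL-equivalent.
Theorem \ref{wild} then gives the following.

\begin{corollary}\label{actions}
Let $X$ be an ergodic, not strongly ergodic action of a countable group $\Delta$, and let $\Gamma$ be a countable amenable group.
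Conjugacy of ergodic $\Gamma$-actions is Borel reducible to conjugacy of the ergodic $\Delta$-actions which are CL-equivalent to $X$.
In particular, conjugacy is complete analytic on the ergodic actions weakly equivalent to $X$.
\end{corollary}

Tucker-Drob \cite{TD} showed that conjugacy on the weak equivalence class of a free action of an infinite group is not classifiable by countable structures.
On the space of all free ergodic actions, conjugacy was shown to be non-Borel for $\Zz$ in \cite{FRW}, for non-amenable groups in \cite{GL}, and for indicable groups in \cite{FW2}.
Corollary \ref{actions} locates this phenomenon inside the theory of a single action.

For $\Delta=\Zz$, the theory APrA of probability algebras with an aperiodic automorphism is Poulsen \cite[\S28]{BIT}. Its separable extremal models are the ergodic transformations of the standard atomless probability space.
So by Theorem \ref{wild}(ii), conjugacy of ergodic transformations is, up to Borel reducibility, the least complicated isomorphism relation that the separable extremal models of a Poulsen theory can have.

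Countability of the language was used to exhaust the formulas by the finite sets $\Phi_n$. We do not know whether it can be avoided.
\bigskip

\noindent{\sc Question}: Does a Poulsen theory in an uncountable language $L$ have $2^\kappa$ extremal models of density character $\kappa$ for every $\kappa>|L|$?

\end{document}
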